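\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\git}{/\!/}
\newcommand{\ham}{/\!\!/\!\!/}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\oL}{\overline{L}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
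\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Hamiltonian reductions and orbifold cotangent bundles]{Hamiltonian reductions as affine closures of orbifold cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a reductive group and $Y$ any irreducible non-singular affine $G$-variety. We prove that each irreducible component of $T^*Y\ham G$ is, after normalization, the affine closure of the cotangent bundle of an orbifold $(B,\Delta)$ projective over $Y\git G$. For the principal component of a stable action, $B$ is birational to $Y\git G$, and $\Delta$ records the singularities in codimension two, which are all of type $A$. When the zero fiber of the moment map contains a closed orbit with finite isotropy, we give a necessary and sufficient condition for $T^*Y\ham G$ itself to be a symplectic variety with terminal singularities. For $2$-large actions one can take $(B,\Delta)=(Y\git G,0)$, which gives back a theorem of Fu and Liu.
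\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many symplectic varieties in the sense of Beauville \cite{Bea00} come from one of two constructions. The first starts with a non-singular variety $B$ and forms the \emph{affine closure} $\Spec\cO(T^*B)$ of its cotangent bundle; see \cite{FL25}. The second starts with a reductive group $G$ acting on an irreducible non-singular affine variety $Y$ and forms the \emph{Hamiltonian reduction}
\[
T^*Y\ham G\coloneqq N\git G,
\]
where the \emph{shell} $N$ is the scheme-theoretic zero fiber of the moment map $T^*Y\to\fg^*$.

Fu and Liu \cite[Theorem 1.1]{FL26} showed that the two constructions agree for $2$-large actions in the sense of Schwarz \cite{Sch95}. Write $Z=Y\git G$. Their theorem says that, for such actions, $T^*Y\ham G$ is a symplectic variety with terminal singularities, that it is the affine closure of $T^*Z_{\reg}$, and that it is non-singular exactly when $Z$ is. For representations, the first assertion goes back, under largeness hypotheses, to Herbig, Schwarz and Seaton \cite{HSS20} and to Bellamy and Schedler \cite{BS19}. Further sufficient conditions for symplectic singularities are given in \cite{HSS24}. Each of the three assertions can fail for $1$-large actions \cite[\S\,4.3]{FL26}, and in general the reduction may be reducible or non-reduced.

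We show that the link between the two constructions holds for every action, provided that $Z$ is replaced by a suitable orbifold. By an \emph{orbifold} we mean, following Campana \cite{Cam04}, a pair $(B,\Delta)$ consisting of an irreducible normal variety and a divisor $\Delta=\sum_E(1-1/m_E)E$, where the $m_E$ are positive integers, almost all equal to $1$. Its cotangent bundle $T^*(B,\Delta)$ is recalled in \S\,\ref{ss.orb}; for $\Delta=0$ it is $T^*B_{\reg}$. Our main result makes no assumption on the action.

\begin{thm}\label{thm.main}
Let $G$ be a reductive group, $Y$ an irreducible non-singular affine $G$-variety and $Z=Y\git G$. Let $\tM$ be the normalization of any irreducible component of $(T^*Y\ham G)_{\red}$. Then there are an orbifold $(B,\Delta)$ and a projective morphism $B\to Z$ with the following properties.
\begin{enumerate}
\item $\tM$ is a symplectic variety and is the affine closure of $T^*(B,\Delta)$. The affinization morphism $\psi\colon T^*(B,\Delta)\to\tM$ is birational and respects the symplectic forms and the scaling actions of $\bC^*$.
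\item $\tM$ has terminal singularities if and only if $\Delta=0$ and $\psi$ contracts no divisor.
\item $\tM$ is non-singular if and only if $Z$ is non-singular and $(B,\Delta)=(Z,0)$.
\end{enumerate}
\end{thm}

The action is \emph{stable} if its general orbit is closed. In that case a unique irreducible component of $T^*Y\ham G$ dominates $Z$. We call it the \emph{principal component}. Its orbifold is canonical, and it determines the singularities in codimension two.

\begin{thm}\label{thm.stable}
In Theorem \ref{thm.main}, assume that the action is stable and that $\tM$ is the normalization of the principal component.
\begin{enumerate}
\item The morphism $B\to Z$ is birational. Over the principal stratum $Z_{\pr}$ it is an isomorphism and $\Delta$ vanishes. The morphism $\psi$ contracts no divisor.
\item The codimension two components of $\tM_{\sing}$ correspond bijectively to the components $E$ of $\Delta$. The transversal singularity attached to $E$ is of type $A_{m_E-1}$.
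\item Up to isomorphism in codimension one, $(B,\Delta)$ is the only orbifold with function field $\bC(Z)$ such that $\cO(T^*(B,\Delta))=\cO(\tM)$ inside $\bC(T^*Z_{\pr})$.
\end{enumerate}
\end{thm}

We then turn to the reduction itself, without normalizing it or choosing a component. The next theorem replaces $2$-largeness by a condition that is necessary as well as sufficient. We write $C_G(A)$ for the centralizer of $A$ in $G$.

\begin{thm}\label{thm.terminal}
Let $G$ and $Y$ be as in Theorem \ref{thm.main}. Assume that the shell contains a closed orbit with finite isotropy group, and let $\tM$ be the normalization of the component containing the image of this orbit. The following are equivalent.
\begin{enumerate}
\item The scheme $T^*Y\ham G$ is a symplectic variety with terminal singularities.
\item $\tM$ has terminal singularities.
\item For every torus or finite cyclic group $A\subset G$ and every irreducible component $C$ of $Y^A$, either $A$ is finite and $GC$ is dense in $Y$, or
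\[
\codim_Y C\ \geq\ \dim G-\dim C_G(A)+\dim A+2.
\]
\end{enumerate}
If they hold, then the shell is an irreducible normal complete intersection.
\end{thm}

For finite $G$, condition (3) says that there are no pseudo-reflections. For a representation of a connected group, the inequality compares the numbers of weights and of roots that are non-trivial on $A$. An action with finite principal isotropy groups (FPIG) is stable and satisfies the assumption of Theorem \ref{thm.terminal}, so the three theorems combine as follows.

\begin{cor}\label{cor.FPIG}
Assume that $Y$ has FPIG, and let $(B,\Delta)$ be the orbifold of the principal component. Then $T^*Y\ham G$ is a symplectic variety with terminal singularities if and only if $\Delta=0$. In that case it is the affine closure of $T^*B_{\reg}$.
\end{cor}

The theorem of Fu and Liu is the case $(B,\Delta)=(Z,0)$; see Remark \ref{rem.2large}. A typical new case is $\mathrm{SL}_r$ acting on $k$ copies of $\bC^r$ with $r\leq k<2r$, which is never $2$-large. Here $B$ is the blow-up of the cone over the Grassmannian at its vertex, and the exceptional divisor has multiplicity $2r-k$ (Example \ref{ex.SL}). The examples in \S\,\ref{ss.ex} also show that neither the orbifold structure nor the passage to a component can be avoided in Theorem \ref{thm.main}. We do not decide whether the components are normal outside the situation of Theorem \ref{thm.terminal}.

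The proof of Theorem \ref{thm.main} has two steps. Every isotropy stratum of the reduction is birational to a cotangent bundle (Proposition \ref{prop.birational}). The Liouville form then forces every divisor that this cotangent bundle misses to be the preimage of a divisor in an orbifold chart (Lemma \ref{lem.key}). Recognizing a cotangent bundle from a $\bC^*$-action of weight one is a familiar idea in the non-singular case; see for instance \cite{Fu03}. Theorem \ref{thm.terminal} uses in addition Grothendieck's connectedness theorem.

\section{Isotropy strata of the reduction}\label{s.strata}

We work over $\bC$. The reductive group $G$ need not be connected, $Y$ is an irreducible non-singular affine $G$-variety, and $Z=Y\git G$. The Liouville form of a cotangent bundle is denoted by $\theta$, and $\omega=d\theta$. The points of the shell $N\subset T^*Y$ are the covectors that vanish on the tangent spaces to the orbits. Set $M=N\git G$, with quotient map $\pi\colon N\to M$. Scaling the covectors gives $\cO(M)$ a non-negative grading with $\cO(M)_0=\cO(Z)$. Thus we have a projection $M\to Z$ and a zero section $Z\subset M$, and both $N$ and $M$ are connected.

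A \emph{symplectic variety} is an irreducible normal variety with a symplectic form on its non-singular locus whose pull-back to any resolution is regular. It has canonical Gorenstein singularities \cite[Proposition 1.3]{Bea00}. It is terminal if and only if its singular locus has codimension at least four \cite[Corollary 1]{Nam01}.

\subsection{The stratification}\label{ss.strata}

The material of this subsection is standard; compare \cite{SL91,May18,HSS20}. Let $K\subset G$ be a reductive subgroup and put $\Gamma=\mathrm{Norm}_G(K)/K$. For a non-singular affine $G$-variety $X$, let $X_K$ be the set of points with closed orbit and isotropy group equal to $K$. By Luna's slice theorem \cite{Lun73}, $X_K$ is open in $X^K$ and is a principal $\Gamma$-bundle over a locally closed subvariety of $X\git G$. It is non-empty for only finitely many conjugacy classes of $K$. For $X=Y$, the subvariety that is dense in $Z$ is the principal stratum $Z_{\pr}$, and the corresponding groups are the principal isotropy groups.

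We have $(T^*Y)^K=T^*(Y^K)$, and a $K$-invariant covector at $y$ kills $\fg y$ if and only if it kills $\fg^Ky$. Hence $N^K$ is the shell of the $\Gamma$-variety $Y^K$. Put $N_K=N\cap(T^*Y)_K$. Then $N_K/\Gamma\subset M$ is the reduction of a free Hamiltonian action, so it is non-singular and symplectic. We call its connected components \emph{strata} of $M$, with isotropy group $K$. The form $\omega_L$ of a stratum $L$ is characterized by $\pi^*\omega_L=\omega$ on $N_K\cap\pi^{-1}(L)$. Each stratum is stable under scaling, and $\omega_L$ has weight one. We write $\oL$ for the closure of $L$ and $\tL$ for the normalization of $\oL$.

For $x\in N_K$ the subspace $\fg x$ is isotropic. The symplectic $K$-module $Q=(\fg x)^\perp/\fg x$ and the stratum $L$ through $\pi(x)$ satisfy
\begin{equation}\label{eq.slice}
T_x(T^*Y)\cong Q\oplus\fg/\fk\oplus(\fg/\fk)^*,\qquad \dim L=\dim Q^K.
\end{equation}

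Let $H$ be a principal isotropy group of $Y$. Every point of $N^H$ lying over $Y_H$ belongs to $N_H$, and the quotient of this open subset of $N_H$ is $T^*Z_{\pr}$. So the stratum $L_{\pr}$ that contains $Z_{\pr}$ contains $T^*Z_{\pr}$ as a dense open subset. The ring $\cO(\tL_{\pr})_0$ is therefore contained in $\cO(Z_{\pr})$. It is finite over the normal ring $\cO(Z)$, so
\begin{equation}\label{eq.degzero}
\cO(\tL_{\pr})_0=\cO(Z).
\end{equation}
If the action is stable, then $H$ acts trivially on its slice representation, and $M\times_ZZ_{\pr}=T^*Z_{\pr}$. In this case $\oL_{\pr}$ is the principal component.

\begin{lem}\label{lem.closure}
The closure of a stratum $L$ is a union of strata. In particular $\oL\setminus L$ has codimension at least two in $\oL$, and $L$ is open in $M$ if $\oL$ is an irreducible component.
\end{lem}

\begin{proof}
The Hamiltonian vector field of $f\in\cO(T^*Y)^G$ is $G$-invariant and preserves $N$. It induces a derivation of $\cO(M)$ that is tangent to every stratum $L'$, where it is the Hamiltonian vector field of $f|_{L'}$. These vector fields span the tangent spaces of $L'$, and they preserve the ideal of $\oL$. Hence this ideal restricts on the connected variety $L'$ to the zero ideal or to the unit ideal. The other assertions follow, because strata have even dimension and each irreducible component is the closure of a stratum.
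\end{proof}

\begin{lem}\label{lem.model}
Let $x$ be a point of a stratum $L$. There are a reductive group $K$ and a $K$-module $V$ with $V^K=0$ such that $(M_{\red},x)$ and $(\bC^{\dim L}\times(T^*V\ham K)_{\red},0)$ have a common \'etale neighborhood.
\end{lem}

\begin{proof}
The formation of $M$ commutes with \'etale base change on $Z$, and $T^*(G\times_JS)\ham G=T^*S\ham J$ for a reductive subgroup $J$. These identifications preserve the pairs $(K,Q)$ of \eqref{eq.slice}. So Luna's slice theorem reduces us to the case where $Y$ is a representation. Then $Q$ has a Lagrangian $K$-submodule \cite[Lemma 3.10]{HSS20}, so that $Q\cong Q^K\oplus T^*V$. The symplectic slice theorem (\cite[Theorem 3.15]{HSS20}, \cite[\S\,2.1]{HSS24}) identifies $(M,x)$ \'etale locally with $(Q\ham K,0)$.
\end{proof}

\subsection{The symplectic form on the shell}

The equality that defines $\omega_L$ extends to the non-closed orbits.

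\begin{lem}\label{lem.pullback}
Let $L$ be a stratum and $f\colon T\to\pi^{-1}(L)$ a morphism from an irreducible non-singular variety. Then $f^*\omega=(\pi\circ f)^*\omega_L$.
\end{lem}

\begin{proof}
Two operations on morphisms $f\colon T\to N$ leave both $f^*\omega$ and $\pi\circ f$ unchanged.

The first replaces $f$ by $g\cdot f$, for a morphism $g\colon T\to G$. At each point, and up to the action of an element of $G$, the differential changes by vectors in $\fg x$, where $x\in f(T)$. Since the moment map vanishes along $f$, these vectors are orthogonal to each other and to the image of $df$.

The second replaces $f$ by $\lim_{s\to0}\lambda(s)f$, where $\lambda$ is a one-parameter subgroup of $G$ for which the limit exists at all points of $T$. Indeed, $\lambda(s)f$ then extends to a morphism $F\colon\bC\times T\to N$. The form $F(s,\cdot)^*\omega$ is independent of $s$ for $s\neq0$, hence for all $s$.

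Let $K$ be the isotropy group of $L$. For a one-parameter subgroup $\lambda$ of a fixed maximal torus, consider the locally closed set
\[
T_\lambda=\{(u,g,h)\in T\times G\times G\mid h\cdot\lim_{s\to0}\lambda(s)gf(u)\text{ exists and lies in }N_K\}.
\]
By the Hilbert--Mumford criterion \cite[Theorem 4.2]{Bir71}, the closed orbit in an orbit closure is reached by a one-parameter subgroup. So the images of the countably many $T_\lambda$ cover $T$. Hence some irreducible non-singular subvariety $T'$ of some $T_\lambda$ dominates $T$, and it suffices to prove the equality on $T'$. There the two operations move $f$ into $N_K$, where the equality holds by definition.
\end{proof}

\begin{cor}\label{cor.rank}
Let $D\subset N$ be an irreducible subvariety whose general point maps to the stratum $L$. Then the generic rank of $\omega|_D$ is at most $\dim L$, and $\dim D\leq\dim Y+\frac12\dim L$.
\end{cor}

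\begin{proof}
The first claim follows from Lemma \ref{lem.pullback}. For the second, the rank of $\omega|_D$ is at least $2(\dim D-\dim Y)$.
\end{proof}

The next proposition is a descent statement for differential forms in the spirit of \cite{Bri98}. For hyperk\"ahler quotients, compare \cite[Proposition 6.10]{NO25}.

\begin{prop}\label{prop.symplectic}
For every stratum $L$, the form $\omega_L$ makes $\tL$ a symplectic variety.
\end{prop}

\begin{proof}
By Lemma \ref{lem.closure}, $\omega_L$ extends to a symplectic form on $\tL_{\reg}$. Let $T$ be an affine open subset of a resolution of $\tL$, and let $\eta$ be the rational form on $T$ given by $\omega_L$. The map $N\times_MT\to T$ is the quotient by $G$, so it is surjective and sends closed $G$-stable sets to closed sets. An irreducible component $C$ of $N\times_MT$ that dominates $T$ has the same image as the closed set $GC$, so it maps onto $T$. Resolving $C$, we get a surjective morphism $q\colon C'\to T$ with $C'$ non-singular. By Lemma \ref{lem.pullback}, $q^*\eta$ is the pull-back of $\omega$, hence regular.

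Let $E\subset T$ be a prime divisor. Some component of the divisor $q^{-1}(E)$ dominates $E$. At a general point of it, $q$ has the form $(t,x,y)\mapsto(t^e,x)$ in analytic coordinates. If $a$ is a coefficient of $\eta$, then $t^{e-1}a(t^e,x)$ is holomorphic, so $a$ has no pole along $E$. Thus $\eta$ is regular.
\end{proof}

\section{Affine closures of orbifold cotangent bundles}\label{s.orb}

No group action other than scaling appears in this section.

\subsection{Orbifold cotangent bundles}\label{ss.orb}

Let $\Bbbk$ be a function field of transcendence degree $n$. For a transcendence basis $z_1,\dots,z_n$, let $\xi_1,\dots,\xi_n$ be the dual fiber coordinates, so that $\theta=\sum\xi_i\,dz_i$. The graded algebra $\Bbbk[\xi]$ of rational symmetric tensors does not depend on the basis. Its fraction field $\Bbbk(\xi)$ is the function field of the cotangent bundle of any non-singular model of $\Bbbk$. We identify prime divisors on normal models with their valuations.

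Let $E$ be a prime divisor on a model of $\Bbbk$, and let $m\geq1$. Choose a non-singular open set $U$ meeting $E$, with \'etale coordinates $z_1,\dots,z_n$ such that $E\cap U=\{z_1=0\}$. Let $U_m\to U$ be the cyclic cover $t^m=z_1$. The fiber coordinates on $T^*U_m$ are $\tau=mt^{m-1}\xi_1$ and $\xi_2,\dots,\xi_n$. The group $\mu_m$ acts with weights $1$ and $-1$ on $t$ and $\tau$. So for $m\geq 2$ the quotient $T^*U_m/\mu_m$ has a transversal $A_{m-1}$-singularity along $\{t=\tau=0\}\cong T^*(E\cap U)$, and elsewhere it is non-singular and symplectic. The divisor $\{t=0\}$ defines a valuation $v_{E,m}$ of $\Bbbk(\xi)$, given on $\Bbbk[\xi]$ by
\begin{equation}\label{eq.val}
v_{E,m}\Bigl(\sum_Ia_I\xi^I\Bigr)=\min_I\bigl\{m\ord_E(a_I)-(m-1)i_1\bigr\},\qquad I=(i_1,\dots,i_n).
\end{equation}
It is independent of the coordinates, since $U_m$ is unique \'etale locally.

\begin{defn}
Let $(B,\Delta)$ be an orbifold with function field $\Bbbk$. Its cotangent bundle $T^*(B,\Delta)$ is the variety glued from the charts $T^*U_{m_E}/\mu_{m_E}$ over the open set where $B$ and the support of $\Delta$ are non-singular. Thus
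\[
\cO(T^*(B,\Delta))=\{\phi\in\Bbbk[\xi]\mid v_{E,m_E}(\phi)\geq0\text{ for all prime divisors }E\subset B\}.
\]
The spectrum of this ring is the affine closure of $T^*(B,\Delta)$.
\end{defn}

A prime divisor $D$ on a model of $\Bbbk(\xi)$ is \emph{horizontal} if $\ord_D$ is trivial on $\Bbbk$, and \emph{vertical} otherwise. In the vertical case, the residue field of $\ord_D$ has transcendence degree $2n-1$ over $\bC$ and at most $n$ over the residue field of $\ord_D|_\Bbbk$. So the latter field has transcendence degree $n-1$. By Zariski's lemma \cite[Lemma 2.45]{KM98}, we get $\ord_D|_\Bbbk=m\ord_E$ for some $m\geq 1$ and some prime divisor $E$ on a model of $\Bbbk$. We then say that $D$ has \emph{type} $(E,m)$.

\begin{lem}\label{lem.key}
Let $D$ be a prime divisor on a non-singular model $P$ of $\Bbbk(\xi)$, and assume that $\theta$ has no pole along $D$.
\begin{enumerate}
\item If $D$ is horizontal, then $\Bbbk[\xi]\subset\cO_{P,D}$.
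\item If $D$ has type $(E,m)$, then, in coordinates adapted to $E$ as above, $\xi_2,\dots,\xi_n$ have no pole along $D$ and $\omega|_D=\sum_{i\geq2}d\xi_i\wedge dz_i$.
\item If $D$ has type $(E,m)$ and $\omega$ is non-degenerate at a general point of $D$, then $\ord_D=v_{E,m}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the $z_i$ are algebraically independent on $D$, so the $dz_i$ are linearly independent at a general point of $D$. As $\sum\xi_i\,dz_i$ is regular there, so are the $\xi_i$.

In (2), near a general point of $D$ we can write $z_1=t^m$, where $t$ is a holomorphic equation of $D$. The functions $z_2,\dots,z_n$ are algebraically independent on $D$, so $dt,dz_2,\dots,dz_n$ are linearly independent at that point. Since
\[
\theta=\tau\,dt+\sum_{i\geq2}\xi_i\,dz_i,\qquad \tau=mt^{m-1}\xi_1,
\]
the functions $\tau,\xi_2,\dots,\xi_n$ are holomorphic. This proves (2). It also shows that the birational map $P\dashrightarrow T^*U$ lifts near our point to a holomorphic map to $T^*U_m$ which preserves $\omega$. If $\omega$ is non-degenerate, this lift is a local isomorphism taking $D$ to $\{t=0\}$, which gives (3).
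\end{proof}

\begin{lem}\label{lem.center}
Let $R\subset\Bbbk[\xi]$ be a finitely generated subalgebra on which $v_{E,m}\geq0$, and let $1\leq j<m$. Then $v_{E,j}\geq0$ on $R$. The center of $v_{E,j}$ on $\Spec R$ is the closure of the image of $\{t=\tau=0\}\subset T^*U_m$, for $U$ small enough. In particular it has dimension at most $2n-2$.
\end{lem}

\begin{proof}
For $\phi=\sum a_I\xi^I\in R$ we have $\ord_E(a_I)\geq(1-1/m)i_1$. By \eqref{eq.val}, the terms with $i_1>0$ have positive value under $v_{E,j}$, and the others have non-negative value. Hence $v_{E,j}(\phi)>0$ if and only if $\sum_{i_1=0}a_I|_E\,\xi^I=0$. This sum is the restriction of $\phi$ to $\{t=\tau=0\}$.
\end{proof}

\subsection{Construction of the orbifold}

For the rest of this section we fix an affine symplectic variety $X$, an irreducible non-singular variety $B_0$ of dimension $n$, and a birational morphism
\[
\psi_0\colon T^*B_0\longrightarrow X.
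\]
We assume that $\psi_0$ preserves the symplectic forms and that $\cO(X)$ is a graded subalgebra of $\cO(T^*B_0)$. Put $\Bbbk=\bC(B_0)$ and $X_0=\Spec\cO(X)_0$. An exceptional prime divisor over $X$ is \emph{crepant} if its discrepancy is zero, that is, if $\omega$ is non-degenerate at its general point.

\begin{prop}\label{prop.construction}
There is an orbifold $(B,\Delta)$ with function field $\Bbbk$ and with $B$ projective over $X_0$, such that the vertical prime divisors of $X$ are exactly the $v_{E,m_E}$ for the prime divisors $E\subset B$. Moreover $\cO(X)=\cO(T^*(B,\Delta))$.
\end{prop}

\begin{proof}
The form $\theta$ is the contraction of $\omega$ with the Euler vector field of the grading, so it is regular on $X_{\reg}$. By Lemma \ref{lem.key}(3), every vertical prime divisor of $X$ is some $v_{E,m}$. Let $\cE$ be the set of those $E$ that occur. Each $E\in\cE$ occurs with a single value $m=m_E$: if there were two, Lemma \ref{lem.center} would show that the center of the smaller one is not a divisor. Since $X$ is normal and $\cO(X)\subset\Bbbk[\xi]$, Lemma \ref{lem.key}(1) gives
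\begin{equation}\label{eq.ring}
\cO(X)=\{\phi\in\Bbbk[\xi]\mid v_{E,m_E}(\phi)\geq0\text{ for all }E\in\cE\}.
\end{equation}

The birational varieties $X$ and $T^*B_0$ have the same prime divisors, with finitely many exceptions. Hence $m_E=1$ for almost all $E$, and $\cE$ differs by a finite set from the set of prime divisors of any given model of $\Bbbk$. Take a non-singular projective model on which all members of $\cE$ appear, and remove the finitely many other prime divisors. We obtain a non-singular quasi-projective variety $B_1$ whose set of prime divisors is $\cE$. By \eqref{eq.ring}, $\cO(B_1)=\cO(X)_0$. It remains to complete $B_1$ over $X_0$ without adding divisors.

Let $A=\sum a_EE$ be an effective ample divisor on $B_1$. We claim that $R=\bigoplus_{j\geq0}H^0(B_1,jA)$ is finitely generated. The finitely many horizontal divisors contracted by $\psi_0$ are crepant. By \cite[Corollary 1.4.3]{BCHM10} there is a projective birational morphism $X'\to X$, with $X'$ normal and $\bQ$-factorial, whose exceptional divisors are exactly these. The variety $X'$ is canonical and has trivial canonical divisor. A rational function has no horizontal pole on $X'$ if and only if it lies in $\Bbbk[\xi]$. Let $D_E\subset X'$ be the divisor $v_{E,m_E}$ and put $A'=\sum m_Ea_ED_E$. Then
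\[
H^0(X',jA')=\{\phi\in\Bbbk[\xi]\mid v_{E,m_E}(\phi)\geq-jm_Ea_E\text{ for all }E\in\cE\}.
\]
This space is graded by the degree in $\xi$, and its part of degree zero is $H^0(B_1,jA)$. For small rational $\varepsilon>0$ the pair $(X',\varepsilon A')$ is klt, and $K_{X'}+\varepsilon A'$ is big over $X$ because $X'\to X$ is birational. Its log canonical algebra is therefore finitely generated over $\cO(X)$ \cite[Theorem 1.2]{BCHM10}. So $\bigoplus_jH^0(X',jA')$ is finitely generated, and so is its quotient $R$. This proves the claim.

Set $B=\Proj R$. It is normal and projective over $\Spec R_0=X_0$, and it contains $B_1$ as an open subset because $A$ is ample. For homogeneous $s\in R$ of positive degree, the normal affine variety $\{s\neq0\}\subset B$ and its intersection with $B_1$ have the same ring of functions $R_{(s)}$. Hence $B\setminus B_1$ has codimension at least two. We take $\Delta=\sum(1-1/m_E)E$ and conclude by \eqref{eq.ring}.
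\end{proof}

\subsection{Singularities}

Let $\psi\colon T^*(B,\Delta)\to X$ be the affinization morphism. By construction it contracts no vertical divisor. We use the following theorem of Kebekus \cite[Theorem 5.2]{Keb13}. Differential forms on the non-singular locus of a variety with canonical singularities can be pulled back along any morphism from a non-singular variety, even one with image in the singular locus. The result is a regular form, it is compatible with composition, and it is the usual pull-back wherever the latter is defined.

\begin{prop}\label{prop.codim2}
Assume that $\psi$ contracts no divisor.
\begin{enumerate}
\item The crepant exceptional divisors over $X$ are exactly the $v_{E,j}$, where $E$ is a component of $\Delta$ and $1\leq j<m_E$.
\item The codimension two components of $X_{\sing}$ correspond bijectively to the components $E$ of $\Delta$, with transversal type $A_{m_E-1}$.
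\end{enumerate}
\end{prop}

\begin{proof}
The valuations listed in (1) are exceptional over $X$ by Lemma \ref{lem.center}. They are crepant because $\omega$ is non-degenerate on $T^*U_j$. Conversely, let $F_0$ be a crepant exceptional divisor and $\Sigma\subset X_{\sing}$ its center.

\emph{Step 1: the form on divisors over $\Sigma$.} Let $\omega_\Sigma$ be the pull-back of $\omega$ to $\Sigma_{\reg}$. For any prime divisor $F$ over $X$ with center $\Sigma$, the form $\theta$ has no pole along $F$, and $\omega|_F$ is generically the pull-back of $\omega_\Sigma$. Since $\omega|_{F_0}$ has rank $2n-2$, we see that $\dim\Sigma=2n-2$ and that $\omega_\Sigma$ is generically non-degenerate. Thus for every such $F$, the form $\omega|_F$ has generic rank $2n-2$, and its kernel is tangent to the fibers of $F\to\Sigma$.

\emph{Step 2: every such $F$ is vertical.} As $\psi$ contracts no divisor and $\Sigma$ has codimension two, $\psi$ is quasi-finite over the generic point of $\Sigma$. By Zariski's main theorem it is a local isomorphism at any point over that generic point. If $F$ were horizontal, then by Lemma \ref{lem.key}(1) it would have a center on $T^*(B,\Delta)$ lying over the generic point of $B$, hence at a non-singular point. Then $X$ would be generically non-singular along $\Sigma$, which is false.

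\emph{Step 3: for every projective model $\overline B$ of $\Bbbk$, the rational map $q\colon X\dashrightarrow\overline B$ is regular at the generic point of $\Sigma$.} Otherwise the normalized graph of $q$ contains a prime divisor $F$ with center $\Sigma$ such that $q$ is finite on the general fiber of $F\to\Sigma$, which is a curve. By Step 2, $F$ has some type $(E',m')$. In coordinates adapted to $E'$, Lemma \ref{lem.key}(2) gives $\omega|_F=\sum_{i\geq2}d\xi_i\wedge dz_i$. This form has rank $2n-2$, so its kernel is the common kernel of the $d\xi_i$ and $dz_i$ for $i\geq2$. By Step 1, the functions $z_2,\dots,z_n$ are constant on the components of the general fiber of $F\to\Sigma$. But $q|_F$ factors rationally through $E'$, and $\bC(E')$ is algebraic over $\bC(z_2,\dots,z_n)$. So $q$ is constant on these components, a contradiction.

\emph{Step 4: conclusion.} By Step 2 and Lemma \ref{lem.key}(3), $\ord_{F_0}=v_{E,j}$ for some $E$ and $j$. Apply Step 3 to a model $\overline B$ on which $E$ is a divisor. We get a local inclusion $\cO_{\overline B,E}\subset\cO_{X,\Sigma}$. A uniformizer of $\cO_{\overline B,E}$ vanishes on $\Sigma$, hence on some prime divisor $D$ of $X$ containing $\Sigma$. Then $\cO_{X,D}$ dominates $\cO_{\overline B,E}$. So $E$ is a divisor on $B$ and $\ord_D=v_{E,m_E}$. We have $j\neq m_E$ because $F_0$ is exceptional. If $j>m_E$, then Lemma \ref{lem.center} would show that $D$ is not a divisor. Hence $j<m_E$, which proves (1).

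At the general point of a codimension two component of $X_{\sing}$, the transversal singularity is Du Val, so the component is the center of a crepant divisor. Conversely, such centers have codimension two by Step 1. By (1) and Lemma \ref{lem.center}, these components are therefore the closures of the images of the singular loci $T^*(E\cap U)$ of the charts. As in Step 2, $\psi$ is a local isomorphism at the generic point of each of these loci. This gives the transversal type. Distinct points of $T^*(B,\Delta)$ have distinct local rings, so distinct $E$ give distinct components.
\end{proof}

\begin{cor}\label{cor.abstract}
\begin{enumerate}
\item $X$ is terminal if and only if $\Delta=0$ and $\psi$ contracts no divisor.
\item $X$ is non-singular if and only if $X_0$ is non-singular and $(B,\Delta)=(X_0,0)$.
\end{enumerate}
\end{cor}

\begin{proof}
A divisor contracted by $\psi$ is crepant, so (1) follows from Proposition \ref{prop.codim2}(1).

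In (2) the condition is clearly sufficient. If $X$ is non-singular, then so is the fixed locus $X_0$, and $X\to X_0$ is a bundle of affine spaces \cite{BB73}. At a fixed point the tangent weights are non-negative, and $\omega$ pairs the weights $a$ and $1-a$. Hence $\dim X_0=n$. So $\Bbbk$ is algebraic over $\bC(X_0)$. As $\bC(X_0)$ is algebraically closed in $\bC(X)$, we get $\Bbbk=\bC(X_0)$. The vertical divisors of $X$ are then the preimages of the prime divisors of $X_0$, and these preimages are reduced. Thus $\Delta=0$, and $B\to X_0$ is a projective birational morphism without exceptional divisors. Since $X_0$ is non-singular, it is an isomorphism.
\end{proof}

\section{Hamiltonian reduction of cotangent bundles}

We return to the notation of \S\,\ref{s.strata}.

\subsection{Strata and cotangent bundles}

\begin{prop}\label{prop.birational}
For every stratum $L$ of $M$ there are an irreducible non-singular variety $B_0$ and a $\bC^*$-equivariant birational morphism $\psi_0\colon T^*B_0\to\tL$ that preserves the symplectic forms.
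\end{prop}

\begin{proof}
Let $K$ be the isotropy group of $L$ and $\Gamma=\mathrm{Norm}_G(K)/K$. The set $P=N_K\cap\pi^{-1}(L)$ is open in the shell $N^K$ of the $\Gamma$-variety $Y^K$. It is a principal $\Gamma$-bundle over $L$, so $\Gamma$ permutes its components transitively. Consider the closure of the image of $P$ in $Y^K$. By Rosenlicht's theorem \cite{Ros63} and generic smoothness, it has a dense open $\Gamma$-stable subset $S$ with a geometric quotient $\sigma\colon S\to B_0$, where $B_0$ is irreducible and non-singular and $\sigma$ is smooth.

The part $N_S$ of $N^K$ lying over $S$ is the vector bundle of those covectors of $Y^K$ along $S$ that kill $\ker d\sigma$. The open set $P_S=P\cap N_S$ is dense in $P$. It meets every component of $N_S$, so it is also dense in $N_S$. Restricting covectors to $TS$ gives a smooth surjective $\Gamma$-invariant morphism
\[
r\colon N_S\longrightarrow\sigma^*T^*B_0\longrightarrow T^*B_0.
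\]
It commutes with scaling, and it pulls back the Liouville form of $B_0$ to the restriction of that of $Y$.

On $P_S$, both $r$ and $\pi$ are submersions to symplectic manifolds, and they pull back the symplectic forms to the same form $\omega|_{P_S}$. So $\ker dr=\ker d\pi$, both being the kernel of this form. Hence each $\Gamma$-orbit in $P_S$ is open in its fiber of $r$. A fiber of $r$ is the $\Gamma$-saturation of an affine space, namely of the space of extensions to $T_yY^K$ of a given covector on $T_yS$. It therefore contains at most one open orbit. It follows that $r$ induces an open embedding of $P_S/\Gamma\subset L$ into $T^*B_0$.

In this way each $f\in\cO(M)$ defines a rational function on $T^*B_0$. Its pull-back by $r$ is regular on $N_S$. Since $r$ is smooth and surjective, the function is regular on $T^*B_0$. We obtain a birational morphism $T^*B_0\to\oL$, and its lift to $\tL$ has the required properties.
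\end{proof}

\begin{prop}\label{prop.singular}
If $\oL$ is an irreducible component of $M_{\red}$, then $\tL_{\reg}=L$.
\end{prop}

\begin{proof}
Suppose that $\tL$ is non-singular at a point lying over a stratum $L'$. Apply Lemma \ref{lem.model} to the image of this point. Since normalization commutes with \'etale base change, we get a $K$-module $V$ with $V^K=0$ and an irreducible component $\oL_1$ of $(T^*V\ham K)_{\red}$ such that $\tL_1$ is non-singular at its vertex and $\dim L=\dim L'+\dim L_1$. Write $\dim L_1=2l$. By Lemma \ref{lem.closure} it suffices to show that $l=0$.

The ring $\cO(\tL_1)$ is bigraded by the degrees along $V$ and along the cotangent fibers. The bidegrees are non-negative, and only constants have bidegree $(0,0)$. As the vertex is non-singular, this ring is a polynomial ring in bihomogeneous variables. The symplectic form has bidegree $(1,1)$ and is non-degenerate at the vertex. So $l$ of the variables have bidegree $(1,0)$, and the other $l$ have bidegree $(0,1)$.

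The fixed locus of the fiber scaling on $\tL_1$ therefore has dimension $l$. The fixed locus in any stratum is isotropic, because the symplectic form has weight one. So the fixed locus of $\tL_1$ cannot lie over strata of dimension less than $2l$. Hence $L_1$ meets the zero section $V\git K$. Since $L_1$ is open, it contains the general point of $V\git K$, so it is the stratum $L_{\pr}$ of $T^*V\ham K$. By \eqref{eq.degzero}, the ring $\cO(V)^K$ is generated by the $l$ variables of bidegree $(1,0)$. These are invariant linear forms on $V$. As $V^K=0$, we get $l=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Write $\tM=\tL$. By Propositions \ref{prop.symplectic} and \ref{prop.birational}, the results of \S\,\ref{s.orb} apply to $X=\tL$. The variety $X_0$ is finite over $Z$, so $B$ is projective over $Z$. Proposition \ref{prop.construction} gives (1), and Corollary \ref{cor.abstract}(1) gives (2).

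The condition in (3) is sufficient by (1). Conversely, assume that $\tM$ is non-singular. Then $L=\oL$ by Proposition \ref{prop.singular}, so $L$ is open and closed in the connected scheme $M$. Thus $\tM=M_{\red}$ and $X_0=Z$, and Corollary \ref{cor.abstract}(2) applies.
\end{proof}

\begin{rem}
The proofs of (1) and (2) apply to $\tL$ for every stratum $L$, whether or not $\oL$ is an irreducible component.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm.stable}]
We take $B_0=Z_{\pr}$, and for $\psi_0$ the open embedding of $T^*Z_{\pr}=\tM\times_ZZ_{\pr}$. By \eqref{eq.degzero} we have $X_0=Z$, so $B\to Z$ is birational. Every horizontal divisor meets $T^*Z_{\pr}$, so $\psi$ contracts no divisor. The vertical divisors of $T^*Z_{\pr}$ are the $v_{E,1}$ with $E\subset Z_{\pr}$. Hence, over the non-singular variety $Z_{\pr}$, the divisor $\Delta$ vanishes and $B\to Z$ has no exceptional divisor, so it is an isomorphism there. This proves (1), and (2) is Proposition \ref{prop.codim2}(2).

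For (3), let $(B',\Delta')$ be another such orbifold, with affinization morphism $\psi'\colon T^*(B',\Delta')\to\tM$. Suppose that a prime divisor $D\subset\tM$ does not appear on $T^*(B',\Delta')$. Choose a rational function $f$ on the affine variety $\tM$ whose only pole is $D$. Choose $g\in\cO(\tM)$ vanishing on the images of the $\psi'$-exceptional divisors but not on $D$. For $a\gg0$ the function $fg^a$ is regular on $T^*(B',\Delta')$ but not on $\tM$, a contradiction. So every prime divisor of $B$ appears on $B'$, with the same multiplicity.

Conversely, let $E'\subset B'$ be a prime divisor of multiplicity $m'$. Then $v_{E',m'}$ is either a divisor of $\tM$ or a crepant exceptional divisor over it. By Proposition \ref{prop.construction} in the first case and Proposition \ref{prop.codim2}(1) in the second, $E'$ appears on $B$.
\end{proof}

\subsection{Terminal reductions}

Put $e=\dim Y$ and $n=\dim Y-\dim G$. Assume that $N$ contains a closed orbit with finite isotropy group, and let $\oL$ be the irreducible component of $M_{\red}$ containing its image. Then $L$ is open in $M$ and has finite isotropy group. The fibers of $\pi$ over $L$ are single orbits, and the moment map is smooth along them. So $\pi^{-1}(L)$ is non-singular of pure dimension $e+n$, and $\dim L=2n$. We compare each condition of Theorem \ref{thm.terminal} with the following one:
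\begin{equation}\label{eq.star}
\oL\text{ contains no stratum of dimension }2n-2.
\end{equation}

We use Grothendieck's connectedness theorem \cite[Expos\'e XIII, Th\'eor\`eme 2.1]{Gro68} in this form. Let a closed subset of a non-singular variety of dimension $a$ be cut out by $d$ functions. Divide its irreducible components into two classes, with unions $N'$ and $N''$. If $N'$ and $N''$ meet, then $\dim(N'\cap N'')\geq a-d-1$.

\begin{prop}\label{prop.normal}
If \eqref{eq.star} holds, then $N$ is an irreducible normal complete intersection, and $M=\tL$ is a symplectic variety with terminal singularities.
\end{prop}

\begin{proof}
Let $N'$ be the closure of $\pi^{-1}(L)$, and let $N''$ be the union of the other irreducible components of $N$. The strata in $\oL\setminus L$ have dimension at most $2n-4$. By Corollary \ref{cor.rank},
\[
\dim\bigl(N'\setminus\pi^{-1}(L)\bigr)\leq e+n-2.
\]
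Suppose that $N''\neq\emptyset$. Then $N''$ meets $N'$, because $N$ is connected. By the connectedness theorem, the intersection has dimension at least $2e-\dim G-1=e+n-1$. This is impossible, since $N''$ is disjoint from $\pi^{-1}(L)$.

So $N$ has pure codimension $\dim G$ and is a complete intersection. It is non-singular in codimension one, hence normal, and hence irreducible. Thus $M$ is an irreducible normal variety, equal to $\tL$. It is symplectic by Proposition \ref{prop.symplectic}. Its singular locus has codimension at least four, so it is terminal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.terminal}]
Clearly (1) implies (2). If (2) holds, then $\tL$ is non-singular in codimension two, and \eqref{eq.star} follows from Proposition \ref{prop.singular}. By Proposition \ref{prop.normal}, condition \eqref{eq.star} implies (1) and the last assertion. It remains to prove that \eqref{eq.star} is equivalent to (3). For $A$ and $C$ as in (3), put
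\[
\delta(A,C)=\dim C-\dim C_G(A)+\dim A.
\]
The inequality in (3) reads $\delta(A,C)\leq n-2$.

Assume \eqref{eq.star}, and let $\delta(A,C)\geq n-1$. The set $N\cap T^*C$ is the shell for the action of $C_G(A)^0$ on $C$. It is non-empty and is cut out in $T^*C$ by $\dim C_G(A)-\dim A$ equations. So on each of its irreducible components, $\omega$ has generic rank at least $2\delta(A,C)\geq2n-2$. By Proposition \ref{prop.normal}, all strata other than $L$ have dimension at most $2n-4$. Corollary \ref{cor.rank} then shows that $T^*C$ contains a point $x\in\pi^{-1}(L)$. In particular $A\subset G_x$ is finite. The connected component of $N_{G_x}$ through $x$ lies in $T^*C$ and maps onto $L$. Hence $G\cdot T^*C$ contains $\pi^{-1}(L)$, which is dense in $N$. So $GC$ is dense in $Y$, and (3) holds.

Now assume that \eqref{eq.star} fails. Take $x\in N_K$ lying over a stratum of dimension $2n-2$. By \eqref{eq.slice} we have $\dim Q=2n+2\dim K$ and $\dim Q^K=2n-2$. Let $A\subset K$ be a torus or a finite cyclic group, and let $C$ be the component of $Y^A$ with $x\in T^*C$. Taking $A$-invariants in \eqref{eq.slice} gives
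\[
2\dim C=\dim Q^A+2\dim C_G(A)-2\dim\fk^A.
\]
So $2\delta(A,C)=\dim Q^A$ whenever $\dim\fk^A=\dim A$.

If $K$ is infinite, let $A$ be a maximal torus of $K$. Then $A$ is infinite and $\delta(A,C)\geq n-1$, so (3) fails.

If $K$ is finite, let $A$ be generated by an element that acts non-trivially on $Q$. Then $Q^A$ is a proper symplectic subspace containing $Q^K$, so $\delta(A,C)=n-1$. If $GC$ were dense, we would have $T_yY=\fg y+T_yC$ for some $y\in C$. Then $T_yY/T_yC$ would be a quotient of $\fg/\fg^A$, which would give $\delta(A,C)\geq n$. So $GC$ is not dense, and (3) fails again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.FPIG}]
A principal orbit in the zero section is closed in $N$, has finite isotropy group, and maps to the principal component. By Theorems \ref{thm.main}(2) and \ref{thm.stable}(1), $\tM$ is terminal if and only if $\Delta=0$. Now apply Theorem \ref{thm.terminal} and Theorem \ref{thm.main}(1).
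\end{proof}

\begin{rem}\label{rem.2large}
Recall that $Y$ is $2$-large if it has FPIG, the preimage of $Z\setminus Z_{\pr}$ has codimension at least two, and for each $s\geq1$ the set of points with $s$-dimensional isotropy group has codimension at least $s+2$. The fiber of $N\to Y$ at a point with $s$-dimensional isotropy group has dimension $n+s$. So for a $2$-large action the part of $N$ over $Z\setminus Z_{\pr}$ has dimension at most $e+n-2$, as in \cite[\S\,4.1]{FL26}. Every prime divisor of $\tM$ meets $L_{\pr}$, and this estimate shows that it meets $T^*Z_{\pr}$. Hence $\Delta=0$, and we can take $B=Z$. Corollary \ref{cor.FPIG} and Theorem \ref{thm.main}(3) now give all of \cite[Theorem 1.1]{FL26}.
\end{rem}

\subsection{Examples}\label{ss.ex}

\begin{example}
Let $\mu_m$ act on $\bC$ by scalars. The reduction is the $A_{m-1}$-singularity, and $(B,\Delta)=(\bC,(1-1/m)\{0\})$. For $m\geq3$ it is not the affine closure of the cotangent bundle of any non-singular curve. Indeed, an affine curve gives a non-singular surface, $\bP^1$ gives the $A_1$-singularity, and other projective curves give varieties of smaller dimension. So orbifolds are needed in Theorem \ref{thm.main}.
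\end{example}

\begin{example}\label{ex.SL}
Let $G=\mathrm{SL}_r$ act on the space $Y$ of $r\times k$ matrices, with $2\leq r\leq k<2r$. The principal isotropy group is trivial, $Z$ is the affine cone over the Grassmannian $\mathrm{Gr}(r,k)$, and $Z_{\pr}=Z\setminus\{0\}$. The matrices of rank $r-1$ have codimension $k-r+1$ and isotropy groups of dimension $r-1$, so the action is not $2$-large. We claim that
\[
(B,\Delta)=\Bigl(\mathrm{Bl}_0Z,\ \bigl(1-\tfrac1{2r-k}\bigr)E\Bigr),
\]
where $E$ is the divisor over the vertex.

A prime divisor $D\subset\tM$ lying over $0\in Z$ is stable under the connected group $\mathrm{GL}_k$. Each graded piece of $\cO(Z)$ is an irreducible $\mathrm{GL}_k$-module, so $\ord_D$ is constant on its non-zero elements. Hence $D$ has type $(E,m)$, where $m$ is the order of the Pl\"ucker coordinates along $D$. By Proposition \ref{prop.construction} there is at most one such $D$.

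The shell consists of the pairs $(v,w)$, with $w$ a $k\times r$ matrix, such that $vw=cI_r$ for some scalar $c$. Its open subset $\{\rk w=r\}$ is irreducible and is a principal $G$-bundle over an open subset of $L_{\pr}$. Using $\mathrm{GL}_k$, we may locally take $w$ to be the standard inclusion $\bC^r\subset\bC^k$. Then $v=(cI_r\mid v')$, where $v'$ is an arbitrary $r\times(k-r)$ matrix. The least order of a maximal minor of this matrix along $\{c=0\}$ is $r-(k-r)$. So $D$ exists and $m=2r-k$, which proves the claim.

For $k=2r-1$, Corollary \ref{cor.FPIG} shows that $T^*Y\ham G$ is a terminal symplectic variety, and that it is the affine closure of the cotangent bundle of the total space of $\cO_{\mathrm{Gr}(r,k)}(-1)$. For $k\leq2r-2$, the singular locus of $\tM$ has exactly one component of codimension two, of type $A_{2r-k-1}$.
\end{example}

\begin{example}
Take $r=k=3$ in Example \ref{ex.SL}. The invariants are generated by $b=\det v$, $b'=\det w$ and the entries of $wv$. If $v$ or $w$ is invertible, then $wv=cI_3$. Otherwise $c=0$ and $(wv)^2=0$. So $M_{\red}$ has two components: the principal one, $\{bb'=c^3\}$, and the closure of the minimal nilpotent orbit in $\mathfrak{sl}_3$. Thus one has to pass to a component in Theorem \ref{thm.main}. The second component is terminal although $M$ is reducible, so in Theorem \ref{thm.terminal} the component cannot be chosen arbitrarily.
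\end{example}

\begin{example}
Let $\bC^*$ act on $\bC^2$ by scalars. This action is not stable, $Z$ is a point, and $(B,\Delta)=(\bP^1,0)$. The reduction is the $A_1$-singularity, and $\psi$ contracts the zero section. So the condition on $\psi$ in Theorem \ref{thm.main}(2) cannot be dropped. Kronheimer's construction \cite{Kro89} realizes the Du Val singularities of types $D$ and $E$ as reductions of cotangent bundles of representations. Hence the restriction to type $A$ in Theorem \ref{thm.stable} does not extend to non-stable actions.
\end{example}

\end{document}
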